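\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\major}{\mathfrak M}
\newcommand{\minor}{\mathfrak m}
\newcommand{\rd}{\,\mathrm d}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Linear phases in short intervals]{A short proof of M\"obius cancellation against linear phases in intervals of length $x^{0.58+\eps}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

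\begin{abstract}
We give a short proof of the theorem of Pliego and Wang that
\[
\Big|\sum_{x<n\leq x+H}\mu(n)e(n\alpha)\Big|\ll H(\log x)^{-1/3+\eps}
\]
for all real $\alpha$ and $x^{0.58+\eps}\leq H\leq x$. A lattice point count replaces their spectral fourth moment bound, one application of H\"older's inequality replaces their trilinear case analysis, and a convolution identity removes the need for zero density estimates. The only non-classical input that remains is the large value theorem of Chen, Gupta and Li.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the sum of $\mu(n)e(n\alpha)$ over a short interval $(x,x+H]$. Its purpose is to give a simpler proof of the following result of Pliego and Wang \cite[Theorem 1.1]{PW}.

\begin{theorem}\label{thm:mobius}
Let $\eps>0$. For $x^{0.58+\eps}\leq H\leq x$ and every $\alpha\in\R$,
\[
\Big|\sum_{x<n\leq x+H}\mu(n)e(n\alpha)\Big|\ll_\eps H(\log x)^{-1/3+\eps}.
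\]
\end{theorem}

Zhan \cite{Zhan} had obtained the exponent $5/8$, saving any power of $\log x$. Matom\"aki and Ter\"av\"ainen \cite{MT} reached $3/5$ with the saving of Theorem \ref{thm:mobius}. Matom\"aki, Pandey, Pliego, Ter\"av\"ainen and Wang \cite{MPPTW} then saved any power of $\log x$ at the exponent $3/5$.

A few more lines give the companion result \cite[Theorem 1.2]{PW}. We state it for $H\leq x^{5/8}$, since longer intervals were already treated in \cite[Theorem 2]{Zhan}.

\begin{theorem}\label{thm:mangoldt}
Let $\eps>0$, $A\geq1$ and $x^{0.58+\eps}\leq H\leq x^{5/8}$. For $f\in\{\Lambda,\mu\}$ and $\alpha\in\R$, either
\[
\Big|\sum_{x<n\leq x+H}f(n)e(n\alpha)\Big|\ll_{\eps,A}H(\log x)^{-A},
\]
or some positive integer $q$ satisfies $q+\|q\alpha\|H^2/x\leq(\log x)^{O_A(1)}$.
\end{theorem}

\subsection{Background and outline of the proof}

We keep the framework of \cite{Zhan,PW}. Heath-Brown's identity expresses $\mu$ through convolutions in which every long variable is smooth, meaning that its coefficient is $1$. The phase $e(n\alpha)$ is expanded in the functions $\chi(n)n^{it}$, which leads to mean values of products of Dirichlet polynomials.

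Pliego and Wang passed $3/5$ by grouping the factors into three blocks, approximating $\alpha$ with a denominator of size at most about $x^{0.08}$, and applying the extension by Chen, Gupta and Li \cite{CGL} of the Guth--Maynard large value theorem \cite{GM}. We use all three ideas. Maynard, Pandey and Radziwi{\l}{\l} \cite{MPR} used a similar grouping for long sums over primes. Our proof differs from that of \cite{PW} in three main places.

\emph{Several smooth variables.} In \cite{PW} these are handled by a fourth moment bound for $L$-functions in short intervals, which rests on spectral theory \cite{JM} and on the Kim--Sarnak bound \cite{Kim}. Matom\"aki, Shao, Tao and Ter\"av\"ainen \cite[Section 8]{MSTT} have an elementary alternative, in which a neighbourhood of a hyperbola is cut into arithmetic progressions. It needs two smooth variables whose product exceeds $(x/H)^{3/2}$, and these are not always available here. We observe that in the missing range there are three smooth variables whose product exceeds $(x/H)^2$. This is the condition under which a neighbourhood of the surface $n_1n_2n_3=\text{const}$ contains long progressions. Weyl's inequality along them gives cancellation on the minor arcs (Lemma \ref{lem:caps}).

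\emph{Type III sums.} We split a Dirichlet polynomial into a part with a good second moment and a part with a good fourth moment (Lemma \ref{lem:split}). H\"older's inequality with exponents $(2,4,4)$ then replaces the twelve cases of \cite[Section 8]{PW}. These exponents occur in individual cases of both \cite{PW} and \cite{MPR}. The point is that no others are needed if the blocks are chosen suitably.

\emph{The short factor.} Following \cite{MT}, Pliego and Wang extract a small prime factor. A sum over primes need not cancel when $\chi$ is principal and $t$ is small, so they also require a theorem of Ramachandra \cite{Ram} and a zero density estimate. We extract a short sum of $\mu$ instead (Lemma \ref{lem:short}), and this cancels for small $t$ as well.

As a result, no moments of $L$-functions and no zero density estimates appear. A proof of the generalized Riemann hypothesis has recently been announced (see \cite{Liu}). We do not use it: our only information on zeros is the Vinogradov--Korobov region and Siegel's theorem. The one preprint on which we depend is \cite{CGL}, on which \cite{PW} depends too.

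\subsection*{Limiting cases}
As in \cite{PW}, the exponent $0.58$ comes from five factors of length $x^{1/5}$. They correspond to $\lambda_2=2/5$ in Lemma \ref{lem:III}(i). For long sums, Wang and Li \cite{WL} have since improved the treatment of this configuration. We have not tried to incorporate their estimate.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} contains the tools. Sections \ref{sec:short} and \ref{sec:transfer} reduce the problem to a mean value estimate. The different types of sums are bounded in Sections \ref{sec:I}--\ref{sec:III}, and the two theorems are deduced in Sections \ref{sec:proof} and \ref{sec:proof2}.

\subsection*{Notation}
We put $e(u)=e^{2\pi iu}$ and $\LL=\log x$, and $\|u\|$ is the distance from $u$ to $\Z$. The $k$-fold divisor function is $d_k$, and $d=d_2$. We write $g\mid q^\infty$ if every prime factor of $g$ divides $q$. We may assume that $\eps<1/100$. The constant $\eta>0$ is sufficiently small in terms of $\eps$, and $x$ is large. Implied constants may depend on $\eps,\eta,A$, but those in the exponents of $x^{O(\eta)}$ and $\LL^{O(1)}$ are absolute.

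\subsection*{AI declaration}
This paper was written by an AI system.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $x^{0.58+\eps}\leq H\leq x^{5/8}$. Put
\[
\tau=0.42-\eps/2,\qquad K=\lfloor x^{0.001}\rfloor,\qquad S(f)=\sum_{x<n\leq x+H}f(n)e(n\alpha).
\]
The \emph{major arcs} $\major$ consist of those $\alpha$ with $\|q\alpha\|\leq x^{-1/3}$ for some $1\leq q\leq K$. The \emph{minor arcs} are $\minor=\R\setminus\major$. We write $\alpha=a/q+\beta$ with $(a,q)=1$, where
\[
\begin{cases}
q\leq K,\quad q|\beta|\leq x^{-1/3}&\text{if }\alpha\in\major,\\
q\leq H/x^{1/2},\quad q|\beta|\leq x^{1/2}/H&\text{if }\alpha\in\minor.
\end{cases}
\]
The second choice is possible by Dirichlet's theorem. Define
\[
B=q\Big(1+\frac{|\beta|H^2}{x}\Big),\qquad U=x^{2\eta}\Big(\frac xH+|\beta|H\Big),\qquad F=qU=\frac{x^{1+2\eta}B}{H},
\]
and let $\Omega$ be the set of pairs $(\chi,t)$ with $\chi$ a character modulo $q$ and $|t-2\pi\beta x|\leq U$. The norms $\|\cdot\|_p$ refer to the measure $\sum_\chi\int\rd t$ on $\Omega$, whose total mass is at most $2F$. For every $\alpha$ we have
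\begin{equation}\label{eq:sizes}
q\leq x^{1/8},\qquad F\leq2x^{1/2+2\eta},\qquad F\leq Bx^{\tau-\eps/3},\qquad |t|\leq x\ \text{ on }\Omega.
\end{equation}
For $\alpha\in\major$ we also have
\begin{equation}\label{eq:majorsizes}
F\leq x^{0.421},\qquad |t|\ll x^{2/3}\ \text{ on }\Omega.
\end{equation}

\subsection{Mean values and large values}

For $1\ll N\leq x^3$, a \emph{Dirichlet polynomial of length $N$} is a function on $\Omega$ of the form
\[
D(\chi,t)=\sum_{n\asymp N}c_n\chi(n)n^{-1+it},\qquad |c_n|\leq d(n)^{O(1)}.
\]
Lengths multiply when polynomials are multiplied. The triangle inequality and the mean value theorem \cite[Theorem 6.4]{Mon} give
\begin{equation}\label{eq:mvt}
\|D\|_\infty\ll\LL^{O(1)},\qquad\|D\|_2^2\ll\LL^{O(1)}(1+F/N).
\end{equation}
A set of pairs $(\chi,t)$ is \emph{well-spaced} if, for each $\chi$, the corresponding values of $t$ are at least $1$ apart.

\begin{theorem}[Large values]\label{thm:LV}
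Let $N,T\geq1$, and let $W$ be a well-spaced set of pairs $(\chi,t)$ with $\chi$ modulo $r$ and $|t|\leq T$. Suppose that $|\sum_{N<n\leq2N}b_n\chi(n)n^{it}|\geq V$ on $W$.
\begin{enumerate}
\item[(i)] With $G=\sum|b_n|^2$, one has $|W|\ll(GNV^{-2}+G^3NrTV^{-6})(\log 2rTN)^{O(1)}$.
\item[(ii)] If $|b_n|\leq1$, the characters are primitive and $N\geq(rT)^{2/3}$, then
\[
|W|\leq(rT)^{o(1)}\big(N^2V^{-2}+(rT)^{1/2}N^3V^{-4}+r^{4/3}TN^2V^{-4}+rTN^{12/5}V^{-4}\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is the Hal\'asz--Montgomery--Huxley estimate \cite[Theorem 9.18]{IK}. Part (ii) is \cite[Theorem 1.1]{CGL}.
\end{proof}

We use this theorem only through the next lemma. The subdivision in its proof is that of \cite{GM,CGL}. As in \cite{PW}, part (i) keeps the loss in the diagonal term logarithmic.

\begin{lemma}\label{lem:split}
A Dirichlet polynomial $D$ of length $N\in[x^{0.15},x]$ is the sum of two functions $D^\sharp,D^\flat$ on $\Omega$ with disjoint supports, such that
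\[
\|D^\sharp\|_2\ll\LL^{O(1)},\qquad\|D^\flat\|_4^4\ll x^{2\eta}(N^{-2/5}+FN^{-8/5}).
\]
\end{lemma}

\begin{proof}
Put $R=x^\eta(N^{-2/5}+FN^{-8/5})$. We claim that for $V>0$,
\begin{equation}\label{eq:level}
\operatorname{meas}\{|D|\geq V\}\ll\LL^{O(1)}V^{-2}+RV^{-4}.
\end{equation}
After splitting $D$ into $O(1)$ pieces we may assume that $n$ runs over $(N,2N]$. It suffices to bound the size of a well-spaced subset $W$ of $\{|D|\geq V\}$. Translations in $t$ can be absorbed into the coefficients. Theorem \ref{thm:LV}(i) gives $|W|\ll\LL^{O(1)}(V^{-2}+FN^{-2}V^{-6})$, which proves \eqref{eq:level} for $V\geq N^{-1/5}$.

For $V<N^{-1/5}$, cover the range of $t$ by $O(1+FN^{-6/5})$ intervals of length $N^{6/5}/q\geq1$. Sort the characters by their conductor $r\mid q$, and absorb the condition $(n,q)=1$ into the coefficients. Apply Theorem \ref{thm:LV}(ii) with $T=N^{6/5}/r$ and with $x^{-o(1)}NV$ in place of $V$. Since $r\leq N^{6/5}$, each interval and conductor accounts for at most
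\[
x^{o(1)}(V^{-2}+N^{-2/5}V^{-4})\ll x^{o(1)}N^{-2/5}V^{-4}
\]
points of $W$. Summing gives \eqref{eq:level}.

Let $D^\sharp$ be the restriction of $D$ to the set where $|D|^2>R$, and let $D^\flat=D-D^\sharp$. The right side of \eqref{eq:level} is $\ll\LL^{O(1)}V^{-2}$ if $V^2\gg R$, and $\ll\LL^{O(1)}RV^{-4}$ if $V^2\ll R$. Now sum over the $O(\LL)$ dyadic values $x^{-1}\leq V\leq\|D\|_\infty$. The set where $|D|<x^{-1}$ contributes $O(Fx^{-4})$ to $\|D^\flat\|_4^4$, which is negligible.
\end{proof}

\subsection{Pointwise estimates}

The next three lemmas are classical.

\begin{lemma}\label{lem:VK}
Let $A\geq1$, $q\leq\LL^A$ and $\exp(\frac12\LL^{2/3+\eta})\leq N\leq x$. For $(\chi,t)\in\Omega$ and any interval $I\subseteq[N,2N]$,
\[
\sum_{n\in I}\mu(n)\chi(n)n^{-1+it}\ll\LL^{-A}.
\]
\end{lemma}

\begin{proof}
By the Vinogradov--Korobov estimates \cite[Chapter 9]{Mon2} and Siegel's theorem, $1/L(s,\chi)$ is holomorphic and $\ll\LL^{O_A(1)}$ for $\Re s\geq1-\LL^{-2/3-\eta/2}$ and $|\Im s|\leq2x$. Apply Perron's formula to $1/L(s-it,\chi)$ with height $\exp(\LL^{\eta/4})$, and move the contour to the edge of this region. For $N\leq u\leq2N$ this gives
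\[
\sum_{n\leq u}\mu(n)\chi(n)n^{it}\ll N\LL^{O_A(1)}\exp(-\LL^{\eta/4}).
\]
The lemma follows by partial summation.
\end{proof}

\begin{lemma}\label{lem:vdc}
For $N\geq q$, $(\chi,t)\in\Omega$ and any interval $I\subseteq[N,2N]$,
\[
\sum_{n\in I}\chi(n)n^{-1+it}\ll\frac{\one_{\chi=\chi_0}}{1+|t|}+\frac{q(1+|t|)^{1/2}}{N}.
\]
\end{lemma}

\begin{proof}
The sum of $n^{it}$ over the $n\in I$ in one residue class modulo $q$ equals
\[
\frac1q\int_Iu^{it}\rd u+O(1+|t|^{1/2}).
\]
For $|t|\leq N/q$ this is \cite[Lemma 4.8]{Tit}. For $|t|>N/q$ the main term is $O(1)$, and the sum is $O(|t|^{1/2})$ by the second derivative test \cite[Theorem 5.9]{Tit}. Multiply by $\chi$, sum over the classes, and use partial summation.
\end{proof}

\begin{lemma}\label{lem:vino}
If $\alpha\in\minor$ and $1\leq R\leq X\leq x$, then
\[
\sum_{r\leq R}\min\big(X/r,\|r\alpha\|^{-1}\big)\ll(X/K+R+x^{1/3})\LL.
\]
\end{lemma}

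\begin{proof}
Dirichlet's theorem gives a reduced fraction $a'/q'$ with $q'\leq x^{1/3}$ and $|q'\alpha-a'|\leq x^{-1/3}$. Here $q'>K$, because $\alpha\in\minor$. By \cite[Lemma 2.2]{Vau} the sum is $\ll(X/q'+R+q')\LL$.
\end{proof}

\section{Extracting a short M\"obius factor and reduction}\label{sec:short}

The following lemma is a variant of \cite[Lemma 3.1]{MT}. Put
\[
P=\exp(\LL^{2/3+\eta}),\qquad z=\exp(\LL^{1-\eta}),\qquad Y=x^\eta.
\]
Let $\sigma$ be the indicator of the integers whose prime factors are all at most $z$, and $\rho$ that of the integers whose prime factors all exceed $z$. Comparing Euler products gives $\mu*\rho=\mu\sigma$ and $\mu*\sigma=\mu\rho$. Define
\[
\nu=(\mu\one_{>P})*\rho,\qquad\widetilde\mu=(\nu\one_{\leq Y})*(\sigma\one_{\leq Y})*\mu.
\]

\begin{lemma}\label{lem:short}
One has $\sum_{x<n\leq x+H}|\mu(n)-\widetilde\mu(n)|\ll H\LL^{-1/3+4\eta}$.
\end{lemma}

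\begin{proof}
We use Shiu's theorem \cite{Shiu} in the form
\[
\sum_{x<n\leq x+H}h(n)\ll\frac H\LL\exp\Big(\sum_{p\leq2x}\frac{h(p)}p\Big),
\]
valid uniformly for multiplicative $h$ with $0\leq h\leq d_{16}$.

Let $s(n)$ be the largest divisor of $n$ with no prime factor above $z$. If $s(n)\leq Y$, the truncation of $\sigma$ has no effect, so
\[
\widetilde\mu(n)=\sum_{bc=n,\ b\leq Y}\nu(b)\mu(c)\rho(c).
\]
Only multiples $b$ of $s(n)$ contribute. If also $s(n)>P$, then $\nu(b)=(\mu*\rho)(b)=\mu(b)\sigma(b)$ for these $b$. Thus only $b=s(n)$ survives, and $\widetilde\mu(n)=\mu(n)$.

If $s(n)\leq P$, the same formula gives
\[
|\mu(n)-\widetilde\mu(n)|\ll d_3(n/s(n))\ll d_3(n/s(n))\,s(n)^{-1/\log P}.
\]
Since $\sum_pp^{-1-1/\log P}=\log\log P+O(1)$, Shiu's theorem shows that these $n$ contribute
\[
\ll\frac{H\log P}{\LL}\Big(\frac{\LL}{\log z}\Big)^3=H\LL^{-1/3+4\eta}.
\]

Finally, if $s(n)>Y$, then $n$ has a divisor $b\in(Y,Yz]$ with $\sigma(b)=1$. By Rankin's trick, the number of such $n\in(x,x+H]$ is
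\[
\ll H\sum_{b>Y}\frac{\sigma(b)}b\leq HY^{-1/\log z}\prod_{p\leq z}\big(1-p^{-1+1/\log z}\big)^{-1}\ll H\LL^{O(1)}\exp(-\eta\LL^\eta).
\]
As $|\widetilde\mu|\leq d_4$, they contribute $O(H/\LL)$ by Cauchy--Schwarz and Shiu's theorem.
\end{proof}

Heath-Brown's identity \cite{HB}, in the form used in \cite{MT}, states that on $[1,2x]$
\begin{equation}\label{eq:HB}
\mu=\sum_{j=1}^7(-1)^{j-1}\binom7j\,1^{*(j-1)}*\big(\mu\one_{\leq(2x)^{1/7}}\big)^{*j}.
\end{equation}
We call a convolution $f=f_0*f_1*\dots*f_J$ with $J\leq14$ \emph{admissible} if:
\begin{itemize}
\item each $f_i$ is supported in $[N_i,2N_i)$, where $N_i\geq1$ and $2^{-15}x\leq N_0\cdots N_J\leq2x$;
\item $N_0\leq x^\eta$ and $|f_0|\leq d$;
\item for $i\geq1$ we have $|f_i|\leq1$, and $f_i$ is the indicator of an interval if $N_i>x^{0.15}$.
\end{itemize}
Insert \eqref{eq:HB} for the last factor of $\widetilde\mu$ and split every variable dyadically. This shows that
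\begin{equation}\label{eq:reduction}
S(\mu)\ll\LL^{15}\max_f|S(f)|+H\LL^{-1/3+4\eta},
\end{equation}
where $f$ runs over the admissible convolutions in which $f_0$ is the restriction of $\nu$ to an interval.

For admissible $f$ and $1\leq i\leq J$, put $\gamma_i=\log N_i/\log(N_1\cdots N_J)$. Then
\[
\gamma_1+\dots+\gamma_J=1,\qquad N_i=x^{\gamma_i+O(\eta)}.
\]
We may reorder $f_1,\dots,f_J$ freely. The factor $f_0$ enters only through
\[
\delta(f)=\sup_{g\mid q^\infty}\ \sup_{(\chi,t)\in\Omega}\frac1{d(g)}\Big|\sum_mf_0(gm)\chi(m)m^{-1+it}\Big|,
\]
which is trivially $O(\LL)$. Both theorems follow from the next estimate, whose proof ends in Section \ref{sec:proof}.

\begin{proposition}\label{prop:main}
There is an absolute constant $C$ such that every admissible $f$ satisfies
\begin{equation}\label{eq:main}
S(f)\ll H\LL^CB^{-1/3}\delta(f)+Hx^{-\eta/3}.
\end{equation}
\end{proposition}

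\section{Reduction to Dirichlet polynomials}\label{sec:transfer}

The reduction in this section goes back to Zhan \cite{Zhan}. As in \cite[Lemma 3.1]{MPR}, a smooth weight lets us treat all sizes of $\beta$ together.

\begin{lemma}\label{lem:transfer}
Let $f$ be admissible. Suppose that, for all positive integers $g_i$ with $g_1\cdots g_J\leq x^\eta$, the polynomials $D_i(\chi,t)=\sum_mf_i(g_im)\chi(m)m^{-1+it}$ satisfy
\begin{equation}\label{eq:goal}
\|D_1\cdots D_J\|_1\ll\LL^{O(1)}+B^{1/2}x^{-\eps/10}.
\end{equation}
Then \eqref{eq:main} holds.
\end{lemma}

Note that $D_i$ either vanishes or has length $N_i/g_i=x^{\gamma_i+O(\eta)}$.

\begin{proof}
Choose a smooth $w$ that equals $1$ on $[x,x+H]$, vanishes at distance more than $Hx^{-\eta}$ from this interval, and satisfies $w^{(j)}\ll_j(x^\eta/H)^j$. Its total variation is $O(1)$. Replacing the sharp cutoff in $S(f)$ by $w$ costs $O(Hx^{-\eta+o(1)})$. The function
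\[
G(u)=w(xe^u)\,e^u\,e\big(\beta x(e^u-u)\big)
\]
is supported on $|u|\ll H/x$. There the first derivative of the phase is $O(|\beta|H)$, and the higher derivatives have size $\asymp|\beta|x\leq(x/H+|\beta|H)^2$. Hence $G^{(j)}\ll_j(Ux^{-\eta})^j$, and $\widehat G(t)=\int G(u)e^{-itu}\rd u$ satisfies $\int_{|t|>U}|\widehat G|\ll x^{-10}$. The trivial bound and the second derivative test \cite[Lemma 4.4]{Tit} give
\[
\widehat G(t)\ll\min\big(H/x,(|\beta|x)^{-1/2}\big)\ll(H/x)(q/B)^{1/2}.
\]
Fourier inversion at $u=\log(n/x)$ therefore yields
\begin{equation}\label{eq:mellin}
w(n)e(n\beta)=\int_{|t-2\pi\beta x|\leq U}c(t)n^{-1+it}\rd t+O(x^{-9}),\qquad c(t)\ll H(q/B)^{1/2}.
\end{equation}

Next, for $(m,q)=1$ and $g\geq1$ we have
\begin{equation}\label{eq:gauss}
e(agm/q)=\sum_{\chi\bmod q}c_g(\chi)\chi(m),\qquad c_g(\chi)\ll\LL(g/q)^{1/2}.
\end{equation}
Indeed, $c_g(\chi)=\Gamma(ag)/\varphi(q)$, where $\Gamma(b)=\sum_{r\bmod q}\overline\chi(r)e(br/q)$. By Parseval, $\sum_b|\Gamma(b)|^2=q\varphi(q)$. Moreover $|\Gamma(b)|$ is the same for the $\varphi(q/(g,q))$ residues $b$ with $(b,q)=(g,q)$. This gives the bound in \eqref{eq:gauss}.

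Write the $i$th variable of the convolution $f$ as $g_im_i$, with $g_i\mid q^\infty$ and $(m_i,q)=1$. Put $g=g_0\cdots g_J$. By its Euler product,
\begin{equation}\label{eq:gsum}
\sum_{g\mid q^\infty}d(g)^{15}g^{-1/2}\ll q^\eta\leq x^{\eta/8}.
\end{equation}
So the terms with $g>x^\eta$ contribute at most
\[
x^{o(1)}\sum_{g\mid q^\infty,\ x^\eta<g\leq2x}\Big(\frac Hg+1\Big)\ll x^{\eta/8+o(1)}(Hx^{-\eta/2}+x^{1/2})\ll Hx^{-\eta/3}.
\]
In the other terms we insert \eqref{eq:mellin} and \eqref{eq:gauss}. The sums over $m_0,\dots,m_J$ then separate, and the tuple $(g_0,\dots,g_J)$ contributes
\[
\ll H\LL B^{-1/2}g^{-1/2}d(g)\,\delta(f)\,\|D_1\cdots D_J\|_1+x^{-7}.
\]
Each $g$ arises from at most $d(g)^{14}$ tuples. Now \eqref{eq:goal}, \eqref{eq:gsum} and $q\leq B$ give \eqref{eq:main}.
\end{proof}

\section{Type I and type II estimates}\label{sec:I}

From now on $f$ is admissible and the $D_i$ are as in Lemma \ref{lem:transfer}.

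\begin{lemma}[Type II estimate]\label{lem:II}
If some subsum of the $\gamma_i$ lies in $[\tau,1-\tau]$, then \eqref{eq:main} holds.
\end{lemma}

\begin{proof}
Write $D_1\cdots D_J=M_1M_2$, where both factors have length at least $x^{\tau-O(\eta)}$. By Cauchy--Schwarz, \eqref{eq:mvt} and \eqref{eq:sizes},
\[
\|M_1M_2\|_1^2\ll\LL^{O(1)}+x^{O(\eta)}(Fx^{-\tau}+F^2/x)\ll\LL^{O(1)}+Bx^{-\eps/3+O(\eta)}.
\]
This implies \eqref{eq:goal}.
\end{proof}

\begin{lemma}[Type I estimate]\label{lem:I}
If $\gamma_1>1-\tau$, then \eqref{eq:main} holds.
\end{lemma}

\begin{proof}
Here $f_1$ is the indicator of an interval. If $\alpha\in\minor$, we sum the geometric series in this variable and apply Lemma \ref{lem:vino}:
\[
S(f)\ll x^{o(1)}\sum_{r\leq x^{0.43}}\min\big(H/r,\|r\alpha\|^{-1}\big)\ll x^{o(1)}H/K.
\]
If $\alpha\in\major$, put $M=D_2\cdots D_J$. Since $1-\gamma_1<0.42$, the bounds \eqref{eq:majorsizes} and \eqref{eq:mvt} give $\|M\|_1\ll F^{1/2}\|M\|_2\ll x^{0.421-(1-\gamma_1)/2+O(\eta)}$. By Lemma \ref{lem:vdc},
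\[
\|D_1M\|_1\ll\LL\|M\|_\infty+Kx^{1/3-\gamma_1+O(\eta)}\|M\|_1\ll\LL^{O(1)}+x^{0.26-\gamma_1/2}.
\]
As $\gamma_1>0.58$, this implies \eqref{eq:goal}.
\end{proof}

\section{\texorpdfstring{Type I$_2$ and type I$_3$}{Type I2 and type I3} estimates}\label{sec:Ik}

The idea of summing along progressions is taken from \cite[Section 8]{MSTT}, where $k=2$. We need no explicit partition into progressions, because a double count shows that suitable directions exist at almost all points.

\begin{lemma}\label{lem:caps}
Let $\alpha\in\minor$, $k\in\{2,3\}$ and $\Delta=(H/x)^{1/2}$. For $1\leq i\leq k$ let $I_i\subseteq[N_i,2N_i)$ be an interval, and suppose that
\begin{equation}\label{eq:caphyp}
\Delta\min_{i\leq k}N_i\geq K^2,\qquad\Delta^{k+1}N_1\cdots N_k\geq K^{k+1}.
\end{equation}
Let $\mathcal R_l$ be the set of integer points $n\in I_1\times\dots\times I_k$ with $x<ln_1\cdots n_k\leq x+H$. Then
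\[
\sum_{l\geq1}\Big|\sum_{n\in\mathcal R_l}e(\alpha ln_1\cdots n_k)\Big|\ll x^{o(1)}HK^{-1/8}.
\]
\end{lemma}

\begin{proof}
Only $l\leq L=2x/(N_1\cdots N_k)$ occur, so we may assume that $L\geq1$. Put $V_i=\Delta N_i/K\geq K$ and $Z=LV_1\cdots V_k=2x(\Delta/K)^k$. Since $\Delta\geq x^{-0.21}$, we have
\begin{equation}\label{eq:Z}
Z\geq x^{1/3},\qquad K^k\Delta^{2-k}Z=2H.
\end{equation}

\emph{Step 1: Weyl sums.} For $m\in\Z$ let
\[
W(m)=\sup_{I,p}\frac1K\Big|\sum_{j\in I}e\big(\alpha mj^k+p(j)\big)\Big|,
\]
where $I$ runs over the subintervals of $[1,K]$ and $p$ over the real polynomials of degree less than $k$. Weyl differencing \cite[proof of Lemma 2.4]{Vau} gives
\[
W(m)^4\leq W(m)^{2^{k-1}}\ll K^{-1}+x^{o(1)}K^{-k}\sum_{1\leq h\leq k!K^{k-1}}\min\big(K,\|mh\alpha\|^{-1}\big).
\]
Sum over $0<|m|\leq Z$, collect the terms by $r=|m|h$, and apply Lemma \ref{lem:vino} with $R=k!ZK^{k-1}$ and $X=RK$. The result is $\sum W(m)^4\ll x^{o(1)}Z/K$. Call $m$ \emph{exceptional} if $W(m)>K^{-1/8}$. Then $O(x^{o(1)}ZK^{-1/2})$ of these $m$ are exceptional, and hence
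\begin{equation}\label{eq:exc}
\sum_{\substack{0<|m|\leq Z\\ m\text{ exceptional}}}(Z/|m|)^{1/2}\ll x^{o(1)}ZK^{-1/4}.
\end{equation}

\emph{Step 2: caps.} Fix $l$. Partition $\mathcal R_l$ into $O(\Delta^{1-k})$ nonempty \emph{caps} according to the values of $\lfloor\Delta^{-1}\log(n_i/n_k)\rfloor$ for $i<k$. In each cap $\CC$ choose a point $y$, and consider the symmetric convex body
\[
\mathcal B=\Big\{v\in\R^k:\ |v_i|\leq\Delta N_i\text{ for all }i,\quad\Big|\sum_i\frac{v_i}{y_i}\Big|\leq\Delta^2\Big\}.
\]
For $n\in\CC$, the numbers $u_i=\log(n_i/y_i)$ satisfy $|u_i-u_k|\leq\Delta$ and $|\sum u_i|\leq\Delta^2$. Thus $u_i\ll\Delta$ and $(n_i-y_i)/y_i=u_i+O(\Delta^2)$. It follows that $\CC\subseteq y+c\mathcal B$ for an absolute constant $c$.

Put $\CC^*=\Z^k\cap(y+(c+1)\mathcal B)$. The same expansion shows that $u_i\ll\Delta$ and $\sum u_i\ll\Delta^2$ for $n\in\CC^*$. So for each $l$ the sets $\CC^*$ have bounded overlap, and their points have positive coordinates with $ln_1\cdots n_k=x+O(H)$. By the divisor bound,
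\begin{equation}\label{eq:star}
\sum_l\sum_\CC|\CC^*|\ll x^{o(1)}H.
\end{equation}

The \emph{directions} of $\CC$ are the elements of $\mathcal V(\CC)=\Z^k\cap K^{-1}\mathcal B$. By volume packing, $c\mathcal B$ is covered by $O(K^k)$ translates of $(2K)^{-1}\mathcal B$. Two integer points in one translate differ by a direction, so
\begin{equation}\label{eq:pigeon}
|\CC|\ll K^k|\mathcal V(\CC)|.
\end{equation}
Call $\CC$ \emph{good} if it has a direction $v$ for which $lv_1\cdots v_k$ is not exceptional, and \emph{bad} otherwise.

\emph{Step 3: good caps.} For such a direction $v$, write
\[
\sum_{n\in\CC}e(\alpha ln_1\cdots n_k)=\sum_{n\in\Z^k}\frac1K\sum_{\substack{1\leq j\leq K\\ n+jv\in\CC}}e\Big(\alpha l\prod_i(n_i+jv_i)\Big).
\]
The inner sum is empty unless $n\in\CC^*$. A cap is defined by $O(1)$ polynomial inequalities of degree at most $k$, so $j$ runs over $O(1)$ intervals. The coefficient of $j^k$ in the phase is $\alpha lv_1\cdots v_k$. Hence the whole expression is $O(K^{-1/8}|\CC^*|)$. By \eqref{eq:star}, the good caps contribute $O(x^{o(1)}HK^{-1/8})$.

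\emph{Step 4: bad caps.} Let $\mathcal N(l,v)$ be the number of caps of $\mathcal R_l$ that have $v$ as a direction. By \eqref{eq:pigeon}, the total number of points in bad caps is
\begin{equation}\label{eq:bad}
\ll K^k\sum_{l\leq L}\ \sum_{\substack{|v_1|\leq V_1,\dots,|v_k|\leq V_k\\ lv_1\cdots v_k\text{ exceptional}}}\mathcal N(l,v).
\end{equation}
We claim that
\begin{equation}\label{eq:incid}
\mathcal N(l,v)\ll\Delta^{2-k}V_i/|v_i|\qquad\text{whenever }v_i\neq0.
\end{equation}
Choose $j\neq i$, and if $k=3$ let $h$ be the remaining index. If $v\in\mathcal V(\CC)$, then
\[
v_j+v_i\frac{y_j}{y_i}+v_h\frac{y_j}{y_h}\ll\frac{\Delta^2N_j}K,
\]
the third term being absent for $k=2$. For $k=3$, confine $\log(y_j/y_h)$ to one of $O(\Delta^{-1})$ intervals of length $\Delta$. This fixes the third term up to $O(\Delta^2N_j/K)$, because $|v_h|\leq V_h$. In either case, $\log(y_j/y_i)$ is now confined to an interval of length $O(\Delta V_i/|v_i|)$. Prescribing all these logarithms up to $O(\Delta)$ leaves only $O(1)$ caps. This proves \eqref{eq:incid}.

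We split \eqref{eq:bad} into three parts. The terms with $v=0$ give $O(K^kL\Delta^{1-k})$, which is $O(H/K)$ by \eqref{eq:caphyp}. The terms in which $v\neq0$ has a zero coordinate give, by \eqref{eq:incid} and \eqref{eq:Z},
\[
\ll K^k\Delta^{2-k}Z\LL/\min_iV_i\ll H\LL/K.
\]
In the remaining terms $m=lv_1\cdots v_k$ is nonzero, and
\[
\min_i\frac{V_i}{|v_i|}\leq\Big(\frac Z{|m|}\Big)^{1/k}\leq\Big(\frac Z{|m|}\Big)^{1/2}.
\]
Each $m$ arises at most $x^{o(1)}$ times. By \eqref{eq:incid}, \eqref{eq:exc} and \eqref{eq:Z}, these terms give $O(x^{o(1)}HK^{-1/4})$. So the trivial bound suffices on the bad caps.
\end{proof}

\begin{corollary}\label{cor:Ik}
If $\alpha\in\minor$, $\gamma_1\geq\gamma_2\geq\gamma_3$ and $\gamma_2+\gamma_3>1-\tau$, then \eqref{eq:main} holds.
\end{corollary}

\begin{proof}
If $\gamma_3\geq1/4$, take $k=3$ and note that $\gamma_1+\gamma_2+\gamma_3>0.87$. Otherwise take $k=2$ and note that $\gamma_1\geq\gamma_2>0.33$. Since $\Delta\geq x^{-0.21}$, in either case both left sides in \eqref{eq:caphyp} are at least $x^{0.03-O(\eta)}$. The functions $f_1,\dots,f_k$ are indicators of intervals, and the convolution of the other $f_i$ is bounded by $x^{o(1)}$. So Lemma \ref{lem:caps} gives $S(f)\ll x^{o(1)}HK^{-1/8}$.
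\end{proof}

\section{Type III estimates}\label{sec:III}

\begin{lemma}[Type III estimate]\label{lem:III}
Suppose that $\{1,\dots,J\}$ is partitioned into three sets on which the $\gamma_i$ have sums $\lambda_1,\lambda_2,\lambda_3\leq\tau$. Then \eqref{eq:main} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $\lambda_2\leq\frac25$ and $\frac25\lambda_2+2\lambda_3\leq0.66$;
\item[(ii)] $\alpha\in\major$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) put $\theta=1/2$. In case (ii) put $\theta=0.421$ and relabel so that $\lambda_1\geq\lambda_2\geq\lambda_3$. In both cases $F\ll x^{\theta+2\eta}$.

Write $D_1\cdots D_J=M_1M_2M_3$, where $M_j$ has length $x^{\lambda_j+O(\eta)}$. Each $\lambda_j$ is at least $1-2\tau>0.16$, so Lemma \ref{lem:split} applies. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\|M_1M_2M_3\|_1\leq\|M_2^\sharp\|_2\|M_1M_3\|_2+\|M_3^\sharp\|_2\|M_1M_2\|_2+\|M_1\|_2\|M_2^\flat\|_4\|M_3^\flat\|_4.
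\end{equation}
The products $M_1M_3$ and $M_1M_2$ have length at least $x^{0.58}>F$. So the first two terms are $\ll\LL^{O(1)}$, by \eqref{eq:mvt}.

For the third term, \eqref{eq:mvt} and \eqref{eq:sizes} give $\|M_1\|_2^2\ll Bx^{\tau-\lambda_1+O(\eta)}$. Also $\|M_j^\flat\|_4^4\ll x^{\kappa(\lambda_j)+O(\eta)}$, where
\[
\kappa(\lambda)=\min\Big\{\max(0,\theta-2\lambda),\ \max\big(-\tfrac25\lambda,\theta-\tfrac85\lambda\big)\Big\}.
\]
Here the first entry comes from \eqref{eq:mvt} applied to $M_j^2$, and the second from Lemma \ref{lem:split}. Thus the third term of \eqref{eq:holder} is $\ll B^{1/2}x^{E/4+O(\eta)}$, where
\[
E=2(\tau-\lambda_1)+\kappa(\lambda_2)+\kappa(\lambda_3).
\]
To obtain \eqref{eq:goal} it suffices to show that $E\leq2\tau-0.84=-\eps$.

In case (i) we use $\kappa(\lambda_2)\leq\frac12-\frac85\lambda_2$ and $\kappa(\lambda_3)\leq\max(0,\frac12-2\lambda_3)$. Since $\lambda_1+\lambda_2+\lambda_3=1$,
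\[
E\leq2\tau-\tfrac32+\tfrac25\lambda_2+\max\big(\tfrac12,2\lambda_3\big)\leq2\tau-0.84.
\]
In case (ii) we have $\lambda_3\leq1/3$, so $\kappa(\lambda_3)\leq\theta-\frac85\lambda_3$. Using the second entry for $\kappa(\lambda_2)$ as well, and then $\lambda_2\leq\lambda_1$ and $1/3\leq\lambda_1\leq0.42$, we get
\[
E\leq2\tau+\theta-\tfrac85+\max\big(\theta,\tfrac65\lambda_2\big)-\tfrac25\lambda_1\leq2\tau+0.421-1.6+0.336<2\tau-0.84.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:mobius}}\label{sec:proof}

We first check that the preceding estimates cover every admissible $f$. The argument is a variant of the combinatorial step in \cite[Section 9]{PW}.

\begin{proof}[Proof of Proposition \ref{prop:main}]
Call a subset of $\{1,\dots,J\}$ \emph{light} if its $\gamma_i$ sum to less than $\tau$, and \emph{heavy} if they sum to more than $1-\tau$. Taking complements exchanges the two notions. By Lemma \ref{lem:II} we may assume that every subset is light or heavy.

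A minimal heavy set becomes light when any element is removed, so each of its elements has $\gamma_i>1-2\tau>0.16$. As $3\cdot0.16>\tau$, it has at most three elements. There are three cases.

\emph{Case 1: some singleton is heavy.} Then Lemma \ref{lem:I} applies.

\emph{Case 2: some minimal heavy set has three elements.} Label them so that $\gamma_1\geq\gamma_2\geq\gamma_3$. The sets $\{1\}$, $\{2,3\}$ and $\{4,\dots,J\}$ are light. Let $\lambda_3=\gamma_1$, and let $\lambda_1\geq\lambda_2$ be the sums over the other two sets. Then $\lambda_2\leq2\gamma_2\leq2\lambda_3$. Hence $1=\lambda_1+\lambda_2+\lambda_3\geq\frac52\lambda_2$, and
\[
\tfrac25\lambda_2+2\lambda_3\leq2(\gamma_1+\gamma_2)-\tfrac65\gamma_2<0.84-0.192<0.66.
\]
So Lemma \ref{lem:III}(i) applies.

\emph{Case 3: every minimal heavy set is a pair.} Order the indices so that $\gamma_1\geq\dots\geq\gamma_J$. The set $\{2,\dots,J\}$ is heavy and so contains a heavy pair. Therefore $\gamma_2+\gamma_3>1-\tau$. If $\alpha\in\minor$, Corollary \ref{cor:Ik} applies. If $\alpha\in\major$, Lemma \ref{lem:III}(ii) applies to $\{2\}$, $\{3\}$ and the complement of $\{2,3\}$, all of which are light.
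\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mobius}]
If $H>x^{5/8}$, cut $(x,x+H]$ into intervals of length $\asymp x^{3/5}$. Thus we may assume that $H\leq x^{5/8}$. By \eqref{eq:reduction} and Proposition \ref{prop:main}, it suffices to prove that
\[
B^{-1/3}\delta(f)\ll\LL^{-C-16}
\]
when $f_0=\nu\one_I$ for an interval $I\subseteq[N_0,2N_0)$. Put $A=3(C+17)$. If $B>\LL^A$, the trivial bound $\delta(f)\ll\LL$ is enough.

Otherwise $q\leq\LL^A<z$, so $\rho$ is supported on integers coprime to $q$. For $g\mid q^\infty$ we therefore have
\[
\sum_mf_0(gm)\chi(m)m^{-1+it}=\mu(g)\sum_{c\leq2x^\eta}\frac{\rho(c)\chi(c)}{c^{1-it}}\sum_{\substack{b>P/g\\ gbc\in I}}\frac{\mu(b)\chi(b)}{b^{1-it}}.
\]
This vanishes unless $g\mid q$, and then $P/g\geq P^{1/2}$. The inner sum is $O(\LL^{-A})$ by Lemma \ref{lem:VK}. Hence $\delta(f)\ll\LL^{1-A}$, which is again enough.
\end{proof}

\section{Proof of Theorem \ref{thm:mangoldt}}\label{sec:proof2}

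Apply \eqref{eq:HB} directly to $\mu$ and to $\Lambda=\log*\mu$. In the second case, write $\log n=\int_1^{2x}\one_{n\geq u}\rd u/u$ for $n\leq2x$. After a dyadic decomposition we obtain admissible convolutions with $f_0=\one_{\{1\}}$. Proposition \ref{prop:main} gives
\[
|S(\mu)|+|S(\Lambda)|\ll H\LL^{O(1)}\big(B^{-1/3}+x^{-\eta/3}\big).
\]
This is $O(H\LL^{-A})$ unless $B\leq\LL^{3A+O(1)}$. Since $B\geq q+\|q\alpha\|H^2/x$, the theorem follows.\qed

\begin{thebibliography}{99}

\bibitem{CGL} B. Chen, V. Gupta and Y. C. Li, \emph{Large value estimates for Dirichlet polynomials with characters and zero density of Dirichlet $L$-functions}, arXiv:2507.08296.

\bibitem{GM} L. Guth and J. Maynard, \emph{New large value estimates for Dirichlet polynomials}, Ann. of Math. (2) \textbf{203} (2026), 623--675.

\bibitem{HB} D. R. Heath-Brown, \emph{Prime numbers in short intervals and a generalized Vaughan identity}, Canad. J. Math. \textbf{34} (1982), 1365--1377.

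\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{JM} M. Jutila and Y. Motohashi, \emph{Mean value estimates for exponential sums and $L$-functions: a spectral-theoretic approach}, J. Reine Angew. Math. \textbf{459} (1995), 61--87.

\bibitem{Kim} H. Kim, \emph{Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$} (Appendix 2 by H. Kim and P. Sarnak), J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

\bibitem{Liu} B. Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.

\bibitem{MPPTW} K. Matom\"aki, M. Pandey, J. Pliego, J. Ter\"av\"ainen and M. Wang, \emph{Higher order uniformity of the primes and cancellation of the M\"obius function in shorter intervals}, arXiv:2610.09567.

\bibitem{MSTT} K. Matom\"aki, X. Shao, T. Tao and J. Ter\"av\"ainen, \emph{Higher uniformity of arithmetic functions in short intervals I. All intervals}, Forum Math. Pi \textbf{11} (2023), e29.

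\bibitem{MT} K. Matom\"aki and J. Ter\"av\"ainen, \emph{On the M\"obius function in all short intervals}, J. Eur. Math. Soc. \textbf{25} (2023), 1207--1225.

\bibitem{MPR} J. Maynard, M. Pandey and M. Radziwi{\l}{\l}, \emph{Exponential sums over primes}, arXiv:2608.14777.

\bibitem{Mon} H. L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem{Mon2} H. L. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS Regional Conf. Ser. in Math. 84, Amer. Math. Soc., 1994.

\bibitem{PW} J. Pliego and M. Wang, \emph{Discorrelation of the M\"obius function with linear phases in short intervals}, arXiv:2610.11487.

\bibitem{Ram} K. Ramachandra, \emph{Some problems of analytic number theory}, Acta Arith. \textbf{31} (1976), 313--324.

\bibitem{Shiu} P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. \textbf{313} (1980), 161--170.

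\bibitem{Tit} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.

\bibitem{Vau} R. C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd ed., Cambridge University Press, 1997.

\bibitem{WL} T.-Z. Wang and X. Li, \emph{Short Dirichlet polynomials and exponential sums over primes in number fields}, arXiv:2612.30274.

\bibitem{Zhan} T. Zhan, \emph{On the representation of large odd integer as a sum of three almost equal primes}, Acta Math. Sinica (N.S.) \textbf{7} (1991), 259--272.

\end{thebibliography}

\end{document}
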